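# A short proof of the geometric construction of crystal bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kashiwara and Saito that, for any symmetric generalized Cartan matrix, the irreducible components of Lusztig's nilpotent varieties form the crystal $B(\infty)$. The proof removes whole strings instead of applying single Kashiwara operators. The method also works with no input from the theory of crystals, and it then gives the existence and the $*$-invariance of $B(\infty)$ as a by-product.

## 1. Introduction

**1.1.** M. Kashiwara and Y. Saito [KS] found a geometric model for the crystal $B(\infty)$ of $U_q^-(\mathfrak g)$. Take a finite graph without loops, and let $\mathfrak g$ be its Kac–Moody algebra. Let $\mathcal B$ be the set of irreducible components of all the nilpotent varieties $\Lambda(\nu)$ attached to the graph by Lusztig [L1]. Kashiwara and Saito made $\mathcal B$ into a crystal and proved that
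$$\mathcal B\cong B(\infty)$$
([KS, Theorem 5.3.2]). Our aim is to give a simpler proof, in the same generality.

**1.2.** The proof in [KS] starts from Kashiwara's embedding $B(\infty)\to B(\infty)\otimes B_i$. Iterating it into an infinite tensor product gives a characterization of $B(\infty)$. One then constructs such embeddings for $\mathcal B$. This requires following a single operator $\tilde e_i$ through generic extensions and generic hyperplanes, in several cases.

Tingley and Webster [TW, Proposition 1.4] deduced from that characterization a symmetric one, with six conditions on the single operators. Nandakumar and Tingley [NT] verified these conditions by means of generic extensions and $\operatorname{Ext}^1$. Theirs is the simplest proof known to us. See also [GLS] and [HJV] for symmetrizable versions.

**1.3.** We keep from [KS] the use of the starred operators, but we never describe a single Kashiwara operator geometrically. We use only $R_i=\tilde e_i^{\max}$ and $R_j^*=\tilde e_j^{*\max}$, which remove the whole $i$-top and the whole $j$-socle of a module. For an obvious reason, these two operations commute on *every* module, even when $i=j$. The only other relation needed is one numerical identity, which follows from a perturbation of rank one. A short induction shows that the two relations determine the crystal.

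The identification with $B(\infty)$ can be made in two independent ways. The first quotes Kashiwara's embedding theorem, as the proofs above do, and takes a few lines. The second starts from the Serre relations and replaces that theorem by a computation with polynomials in two variables. It assumes neither the tensor product rule nor the existence of crystal bases, so it also avoids the grand loop of [K1].

**1.4.** Section 2 fixes the notation. In Section 3 we state the axioms and prove that they characterize $B(\infty)$. Section 4 recalls the nilpotent varieties and proves what we need about them. In Section 5 we verify the axioms, which completes the proof. Section 6 contains the alternative argument from the Serre relations. We do not discuss the counterexamples on characteristic varieties in [KS, §§7–8].

## 2. Preliminaries

### 2.1. The algebra $U_q^-(\mathfrak g)$

Let $I$ be the set of vertices of the graph, and put $Q_+=\sum_{i\in I}\mathbb Z_{\ge0}\alpha_i$. Set $(\alpha_i,\alpha_i)=2$. For $i\ne j$, let $-(\alpha_i,\alpha_j)$ be the number of edges joining $i$ and $j$. The *height* of $\sum\nu_i\alpha_i$ is $\sum\nu_i$.

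The $\mathbb Q(q)$-algebra $U=U_q^-(\mathfrak g)$ has generators $f_i$ and the Serre relations
$$\sum_{r+s=1-(\alpha_i,\alpha_j)}(-1)^rf_i^{(r)}f_jf_i^{(s)}=0\qquad(i\ne j).$$
Here $f_i^{(r)}=f_i^r/[r]!$ and $[r]=(q^r-q^{-r})/(q-q^{-1})$. We grade $U$ by $|f_i|=\alpha_i$, so that the degree is minus the weight. Let $*$ be the anti-automorphism fixing each $f_i$.

Write $\partial_i$ for the operator $e_i'$ of [K1, §3], and put $\partial_i^*=*\partial_i*$. Thus $\partial_if_j=\partial_i^*f_j=\delta_{ij}$, and
$$\partial_i(uv)=\partial_i(u)v+q^{-(\alpha_i,|u|)}u\,\partial_i(v),\qquad
\partial_i^*(uv)=u\,\partial_i^*(v)+q^{-(\alpha_i,|v|)}\partial_i^*(u)v.\tag{2.1.1}$$
These rules give $[\partial_i,\partial_j^*](f_ku)=q^{-(\alpha_i,\alpha_k)}f_k[\partial_i,\partial_j^*]u$. Hence $\partial_i$ commutes with $\partial_j^*$.

### 2.2. Crystal base of $U_q^-(\mathfrak g)$

Every element of $U$ is uniquely a finite sum $\sum_r f_i^{(r)}u_r$ with $\partial_iu_r=0$. This is an elementary consequence of the relation $\partial_if_i=q^{-2}f_i\partial_i+1$ between operators; see [K1, §3]. The operators $\tilde f_i$ and $\tilde e_i$ replace $f_i^{(r)}$ in this sum by $f_i^{(r+1)}$ and $f_i^{(r-1)}$ respectively, where $f_i^{(-1)}=0$. Put $\tilde f_i^*=*\tilde f_i*$ and $\tilde e_i^*=*\tilde e_i*$.

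Let $A\subset\mathbb Q(q)$ be the local ring at $q=0$. By definition, $L(\infty)$ is the $A$-span of the vectors $\tilde f_{i_1}\cdots\tilde f_{i_l}1$, and $B(\infty)$ is the set of their non-zero classes in $L(\infty)/qL(\infty)$. For $b\in B(\infty)$ one sets $\varepsilon_i(b)=\max\{k;\ \tilde e_i^kb\neq0\}$ and
$$\operatorname{wt}(b)=-|b|,\qquad \varphi_i(b)=\varepsilon_i(b)-(\alpha_i,|b|).\tag{2.2.1}$$

## 3. String systems

### 3.1. Definition of string system

**Definition 3.1.1.** A *string system* is a set $B$ with maps
$$|\cdot|:B\to Q_+,\qquad \varepsilon_i,\varepsilon_i^*:B\to\mathbb Z_{\ge0},\qquad R_i,R_i^*:B\to B\qquad(i\in I)$$
that satisfy four axioms.

- **(S1)** For each $c\ge0$, the map $R_i$ restricts to a bijection $\{\varepsilon_i=c\}\to\{\varepsilon_i=0\}$. This bijection lowers degrees by $c\alpha_i$, and it is the identity if $c=0$. The same holds for $R_i^*$ and $\varepsilon_i^*$.
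- **(S2)** There is exactly one element $b_0$ of degree $0$. If $b\ne b_0$, then $\varepsilon_i(b)>0$ for some $i$, and $\varepsilon_j^*(b)>0$ for some $j$.
- **(S3)** $R_iR_j^*=R_j^*R_i$ for all $i,j\in I$.
- **(S4)** $\varepsilon_i(b)=\max\big(\varepsilon_i(R_i^*b),\ (\alpha_i,|b|)-\varepsilon_i^*(b)\big)$.

By (S1), an element $b$ is determined by $R_ib$ and $\varepsilon_i(b)$, or by $R_ib$ and $|b|$. Define $\tilde f_i$ and $\tilde e_i$ by keeping $R_ib$ fixed and changing $\varepsilon_i(b)$ by $+1$ and $-1$ respectively, with $\tilde e_ib=0$ if $\varepsilon_i(b)=0$. Together with (2.2.1), this makes $B$ a crystal. The operators $\tilde f_i^*$ and $\tilde e_i^*$ are defined likewise.

Compare degrees in (S3). For $i\ne j$ we obtain
$$\varepsilon_i(R_j^*b)=\varepsilon_i(b),\qquad \varepsilon_j^*(R_ib)=\varepsilon_j^*(b).\tag{3.1.1}$$
For $i=j$, put $a=\varepsilon_i(R_i^*b)$, $a'=\varepsilon_i^*(R_ib)$ and $n=-(\alpha_i,|R_iR_i^*b|)$. We obtain
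$$m:=\varepsilon_i(b)+a'=\varepsilon_i^*(b)+a.\tag{3.1.2}$$
Since $(\alpha_i,|b|)=2m-n$, axiom (S4) now reads
$$a+a'=\min(m,n).\tag{3.1.3}$$
In particular, the axioms are invariant under exchanging the starred and the unstarred data. Equation (3.1.3) is a numerical form of the picture in [TW, Corollary 1.5].

### 3.2. Uniqueness

**Proposition 3.2.1.** *Any two string systems $B$ and $B'$ are isomorphic.*

*Proof.* Let $N>0$. Suppose that $\phi$ is a bijection between the elements of height $<N$ which preserves degrees and commutes with all $R_i$ and $R_i^*$. Then $\phi$ preserves $\varepsilon_i$ and $\varepsilon_i^*$. We extend it to height $N$.

Let $b\in B$ and $b'\in B'$ have the same degree, of height $N$. Write $b\sim_ib'$ if $\varepsilon_i(b)>0$ and $\phi(R_ib)=R_ib'$. By (S1), this relation is a bijection between the subsets $\{\varepsilon_i>0\}$ in height $N$. Define $\sim_j^*$ likewise.

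Assume that $b\sim_j^*b'$. Then $\varepsilon_j^*(b)=\varepsilon_j^*(b')$, so (3.1.1) and (S4) give $\varepsilon_i(b)=\varepsilon_i(b')$ for every $i$. If this number is positive, (S3) gives
$$R_j^*\phi(R_ib)=\phi(R_iR_j^*b)=R_iR_j^*b'=R_j^*R_ib'.$$
The elements $\phi(R_ib)$ and $R_ib'$ also have the same degree, so they are equal. Thus $b\sim_ib'$ whenever $\varepsilon_i(b)>0$. The same argument applies with the stars exchanged.

By (S2), it follows that all these partial bijections agree on their overlaps, that their inverses do so too, and that they cover both sets in height $N$. Their union is the required extension. ∎

### 3.3. The string system $B(\infty)$

Only this subsection uses known results on crystals; Section 6 gives an independent substitute. By [K1, Theorem 4], the operators $\tilde e_i$ and $\tilde f_i$ act on $B(\infty)\sqcup\{0\}$, and they give mutually inverse bijections between $B(\infty)$ and $\{\varepsilon_i>0\}$. Put $R_ib=\tilde e_i^{\varepsilon_i(b)}b$.

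Let $B_j=\{b_j(k);\,k\in\mathbb Z\}$ be the elementary crystal, in which $\varepsilon_j(b_j(k))=-k$ and $\varepsilon_i=-\infty$ for $i\ne j$. In a tensor product, $\tilde e_i$ acts on one of the two factors, and
$$\varepsilon_i(b\otimes b')=\max\big(\varepsilon_i(b),\ \varepsilon_i(b')+(\alpha_i,|b|)\big).\tag{3.3.1}$$

**Theorem 3.3.1** ([K2, Theorems 2.1.1 and 2.2.1]). *The map $*$ induces an involution of $B(\infty)$. Put $\varepsilon_j^*=\varepsilon_j\circ*$ and $R_j^*=*R_j*$. Then*
$$b\mapsto R_j^*b\otimes b_j(-\varepsilon_j^*(b))$$
*is an embedding $B(\infty)\to B(\infty)\otimes B_j$ which preserves all $\varepsilon_i$ and commutes with all $\tilde e_i$ and $\tilde f_i$.*

**Proposition 3.3.2.** *$B(\infty)$ is a string system.*

*Proof.* Axioms (S1) and (S2) are immediate, and (S4) is (3.3.1). Since $R_ib$ is obtained from $b$ by a power of $\tilde e_i$, the theorem gives $R_j^*R_ib=\tilde e_i^kR_j^*b$ for some $k$. By (3.3.1), we have $\varepsilon_i(R_j^*R_ib)\le\varepsilon_i(R_ib)=0$. Hence $k$ is maximal, which is (S3). ∎

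A related statement on the commutation of whole strings appears in [R, Lemma 3.1].

## 4. Quivers and nilpotent varieties

### 4.1. Definition of the varieties

Let $H$ be the set of oriented edges $\tau:\operatorname{out}(\tau)\to\operatorname{in}(\tau)$, and let $\bar\tau$ be the reverse of $\tau$. An orientation of the graph gives signs $s(\tau)=\pm1$ with $s(\bar\tau)=-s(\tau)$.

Let $V=\bigoplus V_i$ be a complex vector space of graded dimension $\nu\in Q_+$, and put
$$X_V=\bigoplus_{\tau\in H}\operatorname{Hom}(V_{\operatorname{out}(\tau)},V_{\operatorname{in}(\tau)}),\qquad W_i=\bigoplus_{\operatorname{out}(\tau)=i}V_{\operatorname{in}(\tau)}.$$
Note that $\dim W_i=2\nu_i-(\alpha_i,\nu)$. A point $x\in X_V$ gives maps
$$V_i\xrightarrow{\ \sigma_i=(x_\tau)\ }W_i\xrightarrow{\ \pi_i=(s(\tau)x_{\bar\tau})\ }V_i.$$
The variety $\Lambda(\nu)$ consists of the points $x$ such that $\pi_i\sigma_i=0$ for all $i$ and all sufficiently long paths act by zero. We call its points *modules*. Its irreducible components are stable under the connected group $\prod GL(V_i)$.

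We shall use two evident facts.

- **(a)** The equations at the vertices $k\ne i$ involve $\sigma_i$ and $\pi_i$ only through the product $\sigma_i\pi_i$.
- **(b)** If $x$ preserves a graded subspace, then $x$ is nilpotent if and only if it is nilpotent on the subspace and on the quotient.

For a module $x$, put
$$\varepsilon_i(x)=\dim\operatorname{Coker}\pi_i,\qquad\varepsilon_i^*(x)=\dim\operatorname{Ker}\sigma_i.$$
Let $R_ix$ be the submodule obtained by replacing $V_i$ with $\operatorname{Im}\pi_i$. Let $R_i^*x$ be the quotient of $x$ by $\operatorname{Ker}\sigma_i$. The transposition $(x_\tau)\mapsto({}^tx_{\bar\tau})$ takes modules to modules, and it exchanges the starred and the unstarred notions.

If all the $\pi_i$ are surjective, the images of the paths of any given length span $V$. Nilpotency therefore gives a third fact.

- **(c)** A non-zero module has $\varepsilon_i(x)>0$ for some $i$. By transposition, it also has $\varepsilon_j^*(x)>0$ for some $j$.

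### 4.2. The operations on components

Let $\mathcal B$ be the set of irreducible components of all the $\Lambda(\nu)$. For a component $Z\subset\Lambda(\nu)$, put $|Z|=\nu$. Let $\varepsilon_i(Z)$ and $\varepsilon_i^*(Z)$ be the generic values on $Z$, which are also the minimal values.

The following lemma is what defines the crystal structure on $\mathcal B$. The statement and the argument are due to Lusztig [L1, §12]; see also [KS, §5.2] and [NT, §3]. We include the proof.

**Lemma 4.2.1.** *There are maps $R_i,R_i^*:\mathcal B\to\mathcal B$ satisfying (S1) and the following condition. Any property of isomorphism classes which holds generically on $R_iZ$ holds for $R_ix$ when $x$ is generic in $Z$, and likewise for $R_i^*$.*

*Proof.* By transposition it suffices to treat $R_i$. Let $\Lambda(\nu)_{i,c}$ be the locally closed subset where $\varepsilon_i=c$. Put $\bar\nu=\nu-c\alpha_i$, and choose $\bar V$ of dimension $\bar\nu$ with $\bar V_k=V_k$ for $k\ne i$. Let $E$ be the variety of pairs $(x,\iota)$, where $x\in\Lambda(\nu)_{i,c}$ and $\iota:\bar V_i\to\operatorname{Im}\pi_i$ is an isomorphism. Consider
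$$\Lambda(\bar\nu)_{i,0}\xleftarrow{\ \bar p\ }E\xrightarrow{\ p\ }\Lambda(\nu)_{i,c},$$
where $p$ forgets $\iota$ and $\bar p$ transports $R_ix$ to $\bar V$.

The map $p$ is a principal $GL(\bar V_i)$-bundle. By (a) and (b), a point of $\bar p^{-1}(\bar x)$ is given by an arbitrary injection $\iota:\bar V_i\to V_i$ and an arbitrary map $\sigma_i:V_i\to\operatorname{Ker}\bar\pi_i$ with $\sigma_i\iota=\bar\sigma_i$; one then has $\pi_i=\iota\bar\pi_i$. Since $\bar\pi_i$ is surjective, $E$ is an affine bundle of rank $c(\dim W_i-\bar\nu_i)$ over $\Lambda(\bar\nu)_{i,0}\times\operatorname{Inj}(\bar V_i,V_i)$.

Thus $p$ and $\bar p$ are open surjections with irreducible fibers. Taking inverse images matches the components of the two strata with those of $E$. It also takes dense open subsets of components to dense open subsets.

Put $d(\nu)=\frac12\dim X_V$. The fiber dimensions of $\bar p$ and $p$ differ by $c\dim W_i=d(\nu)-d(\bar\nu)$. By (c), the strata with $c>0$ cover $\Lambda(\nu)$ if $\nu\ne0$. Induction on the height now shows that $\Lambda(\nu)$ and all its non-empty strata have pure dimension $d(\nu)$. Taking closures therefore identifies the components of $\Lambda(\nu)_{i,c}$ with the components $Z$ of $\Lambda(\nu)$ such that $\varepsilon_i(Z)=c$. The matching above is the required map $R_i$. ∎

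The map $R_i$ is the map $\tilde e_i^{\max}$ of [KS, §5.2], and the operators $\tilde e_i,\tilde f_i$ are defined there exactly as in §3.1. The components are Lagrangian by [L1], but we shall not need this.

## 5. Geometric construction of the crystal base

**5.1.** It remains to check the two relations.

**Proposition 5.1.1.** *$\mathcal B$ is a string system.*

*Proof.* Axiom (S1) is Lemma 4.2.1, and (S2) follows from (c).

For any module $x$, both $R_iR_j^*x$ and $R_j^*R_ix$ are isomorphic to the image of the composite
$$R_ix\hookrightarrow x\twoheadrightarrow R_j^*x.$$
Take $x$ generic in $Z$. By Lemma 4.2.1, this image lies on $R_iR_j^*Z$ and on no other component, and it also lies on $R_j^*R_iZ$. This proves (S3).

For (S4), again take $x$ generic in $Z$, and write $\sigma=\sigma_i$ and $\pi=\pi_i$. Counting dimensions gives
$$\begin{aligned}
\varepsilon_i(Z)-\varepsilon_i(R_i^*Z)&=\dim\big((\operatorname{Ker}\sigma+\operatorname{Im}\pi)/\operatorname{Im}\pi\big),\\
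\varepsilon_i(Z)+\varepsilon_i^*(Z)-(\alpha_i,|Z|)&=\dim\big(\operatorname{Ker}\pi/\operatorname{Im}\sigma\big).
\end{aligned}$$
Axiom (S4) says that one of these two non-negative numbers is zero. Suppose that neither is. Choose $v\in\operatorname{Ker}\sigma$ outside $\operatorname{Im}\pi$. Choose a linear form $\xi$ on $W_i$ which vanishes on $\operatorname{Im}\sigma$ but not on $\operatorname{Ker}\pi$. Define $x_t$ by replacing $\pi$ with
$$\pi_t=\pi+t\,v\otimes\xi\qquad(t\in\mathbb C).$$
Then $\pi_t\sigma=0$ and $\sigma\pi_t=\sigma\pi$. Moreover, every arrow kills $v$, and the quotient by $\mathbb Cv$ does not depend on $t$. By (a) and (b), each $x_t$ is a module.

As $Z$ is the only component through $x$, the line $\{x_t\}$ lies in $Z$. But $\operatorname{Im}\pi_t=\operatorname{Im}\pi\oplus\mathbb Cv$ for $t\ne0$. This contradicts the minimality of $\varepsilon_i(x)$ on $Z$. ∎

*Remark.* For $\mathcal B$, the identity (S4) is [KS, Proposition 5.3.1(1)]. The perturbation is an explicit case of the principle that the summands of a generic module have no extensions between them [CS]. That principle is also used in [NT].

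**5.2.** We arrive at the theorem of Kashiwara and Saito.

**Theorem 5.2.1.** *For every finite graph without loops, the crystals $\mathcal B$ and $B(\infty)$ are isomorphic. The isomorphism also commutes with $\tilde e_i^*$ and $\tilde f_i^*$.*

*Proof.* Both are string systems, by Propositions 5.1.1 and 3.3.2. Apply Proposition 3.2.1. ∎

## 6. A proof from the Serre relations

In this section we identify an arbitrary string system with $B(\infty)$, using only Section 2 and §3.1. Applied to $\mathcal B$, this proves Theorem 5.2.1 without §§3.2 and 3.3.

Let $L=\bigoplus L_\nu$ be the smallest $A$-submodule of $U$ which contains $1$ and is stable under all $\tilde f_i$ and $\tilde f_i^*$. Each $L_\nu$ is finitely generated, hence free. It spans $U_\nu$ over $\mathbb Q(q)$, because $\tilde f_iU=f_iU$.

### 6.1. A computation in rank one

The next lemma is the algebraic counterpart of (3.1.3). It takes the place of the tensor product rule. Its vectors are the usual iterated $q$-commutators (cf. [L2, Chapter 38]).

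**Lemma 6.1.1.** *Let $h\in L$ be homogeneous, with $\partial_ih=\partial_i^*h=0$ and $n=-(\alpha_i,|h|)\ge0$. For $0\le a\le n$ there are vectors $y_a\in L\cap\operatorname{Ker}\partial_i^*$ and $y'_a\in L\cap\operatorname{Ker}\partial_i$ of degree $|h|+a\alpha_i$, with $y_0=y_0'=h$, such that*
$$f_i^{(m-a')}y'_{a'}\equiv y_af_i^{(m-a)}\pmod{qL}\qquad\text{whenever }a+a'=\min(m,n).$$

*Proof.* Let $X$ and $Y$ be left and right multiplication by $f_i$. They commute. Put $t_k=q^{n-2k}$ and
$$p_a=\prod_{0\le k<a}(X-t_kY)\,h,\qquad y_a=\frac{p_a}{[a]!},\qquad y_a'=\frac1{[a]!}\prod_{0\le k<a}(Y-t_kX)\,h.$$
By (2.1.1) and induction, $\partial_i^*y_a=0$ and $\partial_iy_a'=0$. The same rules give
$$\partial_ip_{a+1}=(1-t_a^2)p_a+q^{-2}(X-t_{a-1}Y)\partial_ip_a,$$
and hence, by induction,
$$\partial_ip_{a+1}=(1+q^{-2}+\dots+q^{-2a})(1-q^{2(n-a)})\,p_a.\tag{6.1.1}$$
The Serre relations give $f_i^rf_k\in Uf_i^{\,r+(\alpha_i,\alpha_k)}$ for $k\ne i$ and large $r$. Thus $f_i^rh\in Uf_i$ for large $r$, and so $p_r\in Uf_i\cap\operatorname{Ker}\partial_i^*=0$. Descending by (6.1.1), we obtain
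$$\prod_{k=0}^n(X-t_kY)\,h=0.\tag{6.1.2}$$

Fix $m$ and put $l=\min(m,n)$. For $0\le a\le l$, set
$$P_a(X,Y)=\frac{Y^{m-a}\prod_{0\le k<a}(X-t_kY)}{[a]!\,[m-a]!}.$$
The vectors to be compared are $v_a=P_a(X,Y)h$ and $v_a'=P_{l-a}(Y,X)h$. We shall find vectors $z_0,\dots,z_l$, with $A$-span $M_m$, such that
$$v_a,\ v_a'\in z_a+qM_m.\tag{6.1.3}$$
Note that $\left[{m\atop a}\right]=\frac{[m]!}{[a]!\,[m-a]!}$ lies in $q^{-a(m-a)}(1+qA)$.

*If $m\le n$, we compare coefficients.* Take $z_a=f_i^{(a)}hf_i^{(m-a)}$. The $q$-binomial theorem gives
$$v_a=\sum_{k=0}^a(-1)^kq^{k(n-a+1)}\left[{m-a+k\atop k}\right]z_{a-k}.$$
The $k$-th coefficient lies in $q^{k(n-m+1)}A$. This proves (6.1.3) for $v_a$. Exchanging $X$ and $Y$ proves it for $v_a'$.

*If $d=m-n>0$, we compare values.* For $0\le k\le n$, choose a homogeneous polynomial $D_k$ of degree $m$ with $D_k(t_r,1)=\delta_{kr}$ for $0\le r\le n$. By (6.1.2), every homogeneous polynomial $P$ of degree $m$ satisfies
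$$P(X,Y)h=\sum_{k=0}^nP(t_k,1)\,D_k(X,Y)h.$$
We have $P_a(t_k,1)=0$ for $k<a$, and $P_{n-a}(1,t_k)=0$ for $k>a$. In the remaining cases, the lowest term of each factor gives
$$\begin{aligned}
[m]!\,P_a(t_k,1)&\in q^{a(a-2k-d)}(1+qA)&&(k\ge a),\\
[m]!\,P_{n-a}(1,t_k)&\in q^{(a+d)(a-2k)}(1+qA)&&(k\le a).
\end{aligned}$$
Both exponents equal $|k-a|\,(|k-a|+d)-k(k+d)$. Hence (6.1.3) holds with $z_k=q^{-k(k+d)}D_k(X,Y)h/[m]!$.

It remains to show that $M_m\subset L$; this also gives $y_a,y_a'\in M_a\subset L$. By (6.1.3) and Nakayama's lemma, it suffices that one of $v_a,v_a'$ lies in $L$ for each $a$. If $a<m$, then $v_a\in\tilde f_i^*M_{m-1}$, and we use induction on $m$. If $a=m$, then $v_a'=\tilde f_i^mh$. ∎

### 6.2. Construction of the base

**Theorem 6.2.1.** *Let $B$ be a string system. Then $L$ is stable under all $\tilde e_i$ and $\tilde e_i^*$. Moreover, $L/qL$ has a basis $\{u_b\}_{b\in B}$, with $|u_b|=|b|$ and $u_{b_0}=1$, on which $\tilde e_i,\tilde f_i,\tilde e_i^*,\tilde f_i^*$ act as they do on $B$.*

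*Proof.* Let $N>0$. Assume the assertions for all degrees of height $<N$ and for the operators between them.

*Step 1. If $c\in B$ has height $<N$ and $\varepsilon_i(c)=\varepsilon_j^*(c)=0$, then $u_c$ has a representative $h\in L_{|c|}$ with $\partial_ih=\partial_j^*h=0$.*

For $\lambda$ of height $<N$, put $K_\lambda=L_\lambda\cap\operatorname{Ker}\partial_j^*$. This is the image of the idempotent $1-\tilde f_j^*\tilde e_j^*$ on $L_\lambda$. Hence $K_\lambda/qK_\lambda$ has the basis $\{u_b;\ |b|=\lambda,\ \varepsilon_j^*(b)=0\}$.

Put $\mu=|c|$ and $r=\operatorname{rank}K_{\mu-\alpha_i}$. Let $T:K_\mu\to L_{\mu-\alpha_i}$ be the restriction of $\tilde e_i$. Since $\operatorname{Ker}\tilde e_i=\operatorname{Ker}\partial_i$ and $\partial_i$ preserves $\operatorname{Ker}\partial_j^*$, the rank of $T$ is at most $r$.

Now let $|b|=\mu-\alpha_i$ and $\varepsilon_j^*(b)=0$. We claim that $\varepsilon_j^*(\tilde f_ib)=0$. For $i\ne j$ this follows from (3.1.1). For $i=j$, axiom (S4) for $c$ gives $(\alpha_i,\mu)\le0$. The starred form of (S4) then gives first $\varepsilon_i^*(R_ib)=0$, and next $\varepsilon_i^*(\tilde f_ib)=0$.

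By the claim, the reduction of $T$ modulo $q$ has rank at least $r$. All non-zero elementary divisors of $T$ are therefore units. Hence every vector killed by $T$ modulo $q$ lifts to $\operatorname{Ker}T$. This applies to $u_c$.

*Step 2. Definition of $u_b$ in height $N$.*

Let $b$ have height $N$, and take any $i,j$ with $\varepsilon_i(b)+\varepsilon_j^*(b)>0$. By (S3), Step 1 applies to $c=R_iR_j^*b$ and gives a vector $h$. Write $R_j^*b=\tilde f_i^{\,a}c$ and $R_ib=(\tilde f_j^*)^{a'}c$. There are homogeneous vectors $y\in L\cap\operatorname{Ker}\partial_j^*$ and $y'\in L\cap\operatorname{Ker}\partial_i$ such that, modulo $qL$,
$$y\equiv\tilde f_i^{\,a}h,\qquad y'\equiv(\tilde f_j^*)^{a'}h,\qquad f_i^{(\varepsilon_i(b))}y'\equiv y\,f_j^{(\varepsilon_j^*(b))}.\tag{6.2.1}$$
Indeed, for $i\ne j$ take $y=f_i^{(a)}h$ and $y'=hf_j^{(a')}$, and use (3.1.1). For $i=j$ take $y=y_a$ and $y'=y'_{a'}$. By (3.1.2) and (3.1.3), the three congruences are Lemma 6.1.1 for the triples $(a;a,0)$, $(a';0,a')$ and $(m;a,a')$.

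If $\varepsilon_i(b)$ and $\varepsilon_j^*(b)$ are both positive, (6.2.1) and the induction hypothesis give
$$\tilde f_i\,u_{\tilde e_ib}=\tilde f_j^*\,u_{\tilde e_j^*b}.$$
Such a pair $(i,j)$ exists by (S2). The left side does not involve $j$, and the right side does not involve $i$. The common value thus depends only on $b$, and we call it $u_b$.

By construction, $\tilde f_i$ and $\tilde f_j^*$ act as required. By the definition of $L$, the $u_b$ span $L/qL$ in height $N$.

*Step 3. The raising operators and linear independence.*

Fix $i$. For each $b$ of height $N$, choose $j$ with $\varepsilon_j^*(b)>0$. By (6.2.1), the vector $u_b$ has a representative $f_i^{(\varepsilon_i(b))}y'$ with $y'\in L\cap\operatorname{Ker}\partial_i$. The operator $\tilde e_i$ sends it to $0$ if $\varepsilon_i(b)=0$. Otherwise it sends it to $\tilde f_i^{\,\varepsilon_i(b)-1}y'$, which represents $u_{\tilde e_ib}$.

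These representatives generate $L$ in height $N$, by Nakayama's lemma. Hence $\tilde e_i$ preserves $L$ and acts as required. The same holds for $\tilde e_i^*$ by symmetry.

Finally, apply $\tilde e_i$ to a linear relation among the $u_b$ of height $N$. By induction, the coefficient of every $b$ with $\varepsilon_i(b)>0$ vanishes. By (S2), all the coefficients vanish. ∎

**6.3.** By (S2), every $u_b$ is the class of some $\tilde f_{i_1}\cdots\tilde f_{i_l}1$. Nakayama's lemma gives $L=L(\infty)$, and therefore $\{u_b\}=B(\infty)$. Taking $B=\mathcal B$, we find that $Z\mapsto u_Z$ is the isomorphism of Theorem 5.2.1.

This also proves that $(L(\infty),B(\infty))$ is a crystal base of $U_q^-(\mathfrak g)$. It is $*$-invariant, since $*$ fixes $1$ and exchanges $\tilde f_i$ with $\tilde f_i^*$. For the same reason, $*$ corresponds to the transposition of components.
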